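\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exm}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{ON THE MAXIMALITY OF THE MANAKOV INTEGRALS AND THE KILLING TENSORS OF MANAKOV METRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

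\begin{abstract}
We prove that on every homogeneous space $SO(n)/SO(n_1)\times\dots\times SO(n_r)$ the Manakov integrals, together with the Pfaffian, generate a maximal Poisson-commutative algebra, and we list its free generators. For $r\ge3$ and every Manakov metric except the normal one, we then find all integrals of the geodesic flow that are polynomial in momenta. They are the polynomials in the Noether and Manakov integrals. In particular, a free asymmetric rigid body in $\R^n$ has no further polynomial integrals.
\end{abstract}

\section{Introduction}

This note concerns the Euler equations
\begin{equation}\label{euler}
\dot M=[M,\Omega],\qquad [M,B]=[\Omega,A],\qquad M,\Omega\in\so(n),\quad n\ge3,
\end{equation}
where $A=\diag(a_1,\dots,a_n)$ and $B$ are real diagonal matrices, and the geodesic flows related to them. For $A=B^2$ and $M=B\Omega+\Omega B$ they describe a free rigid body with the mass tensor $B$. Manakov \cite{Ma} found that the polynomials
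\[
p^k_l(M)=\text{the coefficient of $\lambda^l$ in }\tr(M+\lambda A)^{2k+l},\qquad k\ge1,\quad l\ge0,
\]
are first integrals of \eqref{euler}.

Let $\alpha_1,\dots,\alpha_r$, $r\ge2$, be the distinct eigenvalues of $A$. Let $n_1\le\dots\le n_r$ be their multiplicities and $I_i=\{j\,\vert\,a_j=\alpha_i\}$ the corresponding blocks of indices. Put
\[
G=SO(n),\qquad K=SO(n_1)\times\dots\times SO(n_r),\qquad \so(n)=\fk\oplus\fv,
\]
where $\fv$ is the orthogonal complement of $\fk$ with respect to $\langle M_1,M_2\rangle=-\frac12\tr(M_1M_2)$. We identify $T^*(G/K)$ with $G\times_K\fv$. The $G$-invariant functions are then the $K$-invariant functions on $\fv$, with the bracket $-\langle M,[\nabla_\fv f,\nabla_\fv g]\rangle$. The Noether integrals are the components of the momentum map $\mu(g,M)=\Ad_gM$.

The restrictions of the $p^k_l$ to $\fv$ commute, and we keep the same notation for them. A commutative set of $K$-invariant functions contains at most
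\[
N=\dim\fv-\tfrac12\dim\cO
\]
independent ones, where $\cO$ is the adjoint orbit of a generic $M\in\fv$. The set is called complete if this bound is attained (see \cite{BJ}).

Suppose that $B$ takes the value $\beta_i$ on $I_i$ and that all the slopes $\kappa_{ij}=(\beta_i-\beta_j)/(\alpha_i-\alpha_j)$ are positive. Then \eqref{euler} defines $\Omega\in\fv$ for $M\in\fv$, and $H=\frac12\langle M,\Omega\rangle$ is the Hamiltonian of an invariant metric on $G/K$. We call it a \emph{Manakov metric}. Its geodesic flow is given by \eqref{euler} and $\dot g=g\Omega$. The metric is normal (all $\kappa_{ij}$ are equal) if and only if the points $(\alpha_i,\beta_i)$ are collinear.

When $A$ has simple spectrum, the completeness of the Manakov integrals is due to Mishchenko and Fomenko \cite{MF}. For arbitrary multiplicities it was stated by Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ1} and proved by Mykytyuk \cite{My}. In \cite{DGJ2} the former authors gave a direct proof and an explicit list of independent integrals, under a combinatorial assumption on $(n_1,\dots,n_r)$.

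Completeness is a count of independent functions. It does not say which polynomials commute with the Manakov integrals, nor whether a given flow has other integrals. We answer both questions. Put
\begin{equation}\label{dk}
m=\min\{[n/2],\,n-n_r\},\qquad d_k=\sum_{i=1}^r\min\{k,n_i\}-2k,\qquad d=d_1+\dots+d_m.
\end{equation}
Let $\cM$ be the algebra generated by all $p^k_l$ and, if $n=2m$, by the Pfaffian $\Pf M$.

\begin{thm}\label{prva}
For all $(n_1,\dots,n_r)$ and all $A$, the algebra $\cM$ is freely generated by the $N=m+d$ polynomials
\begin{equation}\label{gen}
p^k_l,\qquad k=1,\dots,m,\quad l=0,\dots,d_k,
\end{equation}
where $p^m_0$ is replaced by $\Pf M$ if $n=2m$. Their differentials are independent outside a subset of codimension at least two in $\fv^\C$. Every $K$-invariant polynomial (rational function) on $\fv$ that commutes with the Manakov integrals is a polynomial (rational function) in \eqref{gen}.
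\end{thm}

Let $\cD$ be the variety of skew-symmetric $n\times n$ matrices of rank at most $2m$. It contains the image of $\mu$.

\begin{thm}\label{druga}
Let $r\ge3$ and consider a Manakov metric on $G/K$ that is not normal. Every integral of its geodesic flow that is polynomial in momenta is a polynomial in the Noether and Manakov integrals. More precisely, the algebra of such integrals, i.e., the algebra of Killing tensors, is
\[
\R[\cD]\otimes\R[\,p^k_l\ \vert\ 1\le k\le m,\ 1\le l\le d_k\,].
\]
If $n_r\le n_1+\dots+n_{r-1}+1$, it is a free algebra with $n(n-1)/2+d$ generators.
\end{thm}

No genericity of $A$ or $B$ is assumed. The normal metric is a true exception: every $K$-invariant polynomial is its integral, and there are $N+d>N$ independent ones.

For a rigid body the points $(\alpha_i,\beta_i)$ lie on a parabola, so they are not collinear. Taking $K=\{e\}$, we obtain the following.

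\begin{cor}
If the eigenvalues of the mass tensor are positive and distinct, the polynomial integrals of the Euler equations of the rigid body in $\R^n$ are exactly the elements of $\cM$.
\end{cor}

The Taylor components in momenta of an analytic integral are again integrals. Hence, under the assumptions of Theorem \ref{druga}, every real-analytic integral on $T^*(G/K)$ commutes with $\cM$.

Let us mention the closest earlier results. Panyushev and Yakimova \cite{PY} derived the maximality of argument shift algebras from a codimension estimate, and we follow their scheme. The critical sets of bi-Hamiltonian systems were studied by Bolsinov and Oshemkov \cite{BO}. Rybnikov \cite{Ry} proved that, for a very general shift, the Mishchenko--Fomenko algebra is the centralizer of the space of all its quadratic Hamiltonians. For Killing tensors on symmetric spaces, which include the case $r=2$, see \cite{NN,KT}; for bi-invariant metrics see \cite{HS}. In these cases one describes the Killing tensors through Killing fields and the image of the momentum map. We know of no earlier description for the non-normal Manakov metrics.

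Theorem \ref{prva} is proved in Section 2 and Theorem \ref{druga} in Section 3. The second proof uses the spectral curves of stationary rotations, which are Izosimov's parabolic diagrams \cite{Iz}. We show that one node of such a curve takes part in no resonance. The irreducibility of the discriminant then transfers this property to all nodes.

\section{Maximality of the integrals}

In this section all spaces and groups are complexified. Let $M_I$ be the principal submatrix of $M$ with the index set $I$, and let $L=z-A+tM$. Then
\begin{equation}\label{det}
\det L=\det(z-A)\Big(1+\sum_{k\ge1}t^{2k}R_k(z)\Big),\qquad R_k(z)=\sum_{|I|=2k}\frac{\Pf(M_I)^2}{\prod_{j\in I}(z-a_j)}.
\end{equation}
For $M\in\fv$ we have $\Pf(M_I)=0$ as soon as $|I\cap I_i|>k$ for some $i$. Therefore $R_k=0$ for $k>m$. For $k\le m$,
\[
Q_k(z)=R_k(z)\prod_i(z-\alpha_i)^{\min\{k,n_i\}}
\]
is a polynomial of degree at most $d_k$. Its coefficient of $z^{d_k}$ is the invariant $C_k(M)=\sum_{|I|=2k}\Pf(M_I)^2$. If $n=2m$, then $d_m=0$ and $Q_m=(\Pf M)^2$. Note also that $H=\frac12\sum_i\beta_i\Res_{\alpha_i}R_1\in\cM$.

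Taking the logarithm of \eqref{det}, we get
\[
\log\Big(1+\sum_kt^{2k}R_k(z)\Big)=-\sum_{k,l}\frac{t^{2k}\,p^k_l}{(2k+l)\,z^{2k+l}}.
\]
The coefficients of $Q_k$ are linear combinations of the first $d_k+1$ Laurent coefficients of $R_k$ at infinity. By induction on $k$, the following three sets generate the same algebra: all $p^k_l$; the coefficients of $Q_1,\dots,Q_m$; the $p^k_l$ with $k\le m$ and $l\le d_k$.

Until the end of this section, if $n=2m$, we replace $C_m$ and $Q_m$ by $\Pf M$. As in \cite{DGJ2}, we call the case $n_r\le n_1+\dots+n_{r-1}+1$ regular and the opposite case singular.

\begin{prop}\label{U}
We have $N=m+d$. There is a Zariski open set $U\subset\fv$, with complement of codimension at least two, such that for $M\in U$:

{\rm(a)} the differentials of the coefficients of $Q_1,\dots,Q_m$ are independent at $M$;

{\rm(b)} in the regular case $M$ is regular in $\so(n)$, and in the singular case it is $O(n)$-conjugate to $\tilde M\oplus0$ with $\tilde M$ regular in $\so(2m+1)$.
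\end{prop}

We use three known results.

\begin{itemize}
\item[(A)] The differentials of the basic invariants of a reductive Lie algebra are independent exactly at the regular elements. The non-regular elements form a set of codimension three (see \cite{Ko} and \cite[Section 1]{Pa}).

\item[(B)] Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a symmetric pair with $\mathfrak g$ reductive, and let $\mathfrak q=\mathfrak g_0\ltimes\mathfrak g_1$. The component $f^\bullet$ of highest degree in $\mathfrak g_1$ of an invariant $f$ of $\mathfrak g$ is a coadjoint invariant of $\mathfrak q$. The non-regular elements of $\mathfrak q^*$ form a set of codimension at least two. If the highest components of the basic invariants are algebraically independent, their differentials are independent exactly at the regular elements \cite[Proposition 3.1, Theorems 3.3 and 1.2]{Pa}.

\item[(C)] If the differentials of homogeneous polynomials $f_1,\dots,f_s$ are independent outside a set of codimension at least two, then every polynomial algebraic over $\C[f_1,\dots,f_s]$ belongs to this algebra \cite[Theorem 1.1]{PPY}.
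\end{itemize}

\subsection{Regular case}

Here $m=[n/2]$ and $n_i\le m+1$. A generic $M\in\fv$ is regular in $\so(n)$ \cite{DGJ2}, and
\[
m+d=\sum_{k=1}^m(n-2k+1)-\sum_i\frac{n_i(n_i-1)}2=\frac12(\dim\so(n)+m)-\dim\fk=N.
\]
Let $\fk_M$ be the centralizer of $M$ in $\fk$, and let $\fv^0=\{M\in\fv\,\vert\,\fk_M=0\}$.

\begin{lem}\label{stab}
The complement of $\fv^0$ has codimension at least two.
\end{lem}

\begin{proof}
Let $X_i$ be the $n_i\times(n-n_i)$ block row of $M$, and let $S_i=X_iX_i^T$. If $\xi=(\xi_1,\dots,\xi_r)\in\fk_M$, then $\xi$ commutes with $M^2$, so $\xi_i$ commutes with $S_i$. If $S_i$ has a cyclic vector, then $\xi_i$ is a polynomial in $S_i$. It is then symmetric, and hence zero.

Suppose $n_i\le n-n_i$. Symmetric matrices of corank at least two have codimension three, so those without a cyclic vector have codimension at least two. The map $X_i\mapsto S_i$ is a submersion where $\rank X_i=n_i$. The variety $\rank X_i<n_i$ is irreducible and contains a matrix for which $S_i$ has simple spectrum. Thus $S_i$ has a cyclic vector outside a set of codimension at least two.

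Only a block with $n_r=n-n_r+1$ may remain. Once the other $\xi_i$ vanish, we have $\xi_rX_r=0$. Outside codimension two, $\rank X_r=n_r-1$. Then $\rank\xi_r\le1$, and so $\xi_r=0$.
\end{proof}

By $Q_k(\infty)$ we mean $C_k$.

\begin{lem}\label{point}
For $M\in\fv^0$ outside a set of codimension at least two, $M$ is regular in $\so(n)$ and the differentials of $Q_1(z),\dots,Q_m(z)$ at $M$ are independent for every $z\in\C\cup\{\infty\}$.
\end{lem}

\begin{proof}
Put $M_z=\Gamma M\Gamma$, where $\Gamma$ is the following block-scalar matrix. For finite $z\ne\alpha_i$ we take $\Gamma=(z-A)^{-1/2}$, and for $z=\infty$ we take $\Gamma=1$. For $z=\alpha_i$ we take $\Gamma=1$ on $I_i$ and $\Gamma=(\alpha_i-A)^{-1/2}$ on the other blocks. The map $M\mapsto M_z$ is a linear automorphism of $\fv$ that commutes with $K$.

In the first two cases $Q_k(z)$ is a nonzero multiple of $C_k(M_z)$, and we set $\mathfrak q=\so(n)$.

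For $z=\alpha_i$, let $\mathfrak q$ be the contraction of $\so(n)$ with $\mathfrak g_0=\so(n_i)\oplus\so(n-n_i)$. By \eqref{det}, only the sets $I$ with $|I\cap I_i|=\min\{k,n_i\}$ contribute to $Q_k(\alpha_i)$. Hence $Q_k(\alpha_i)$ is a nonzero multiple of $C_k^\bullet(M_z)$. Let us check that the $C_k^\bullet$ are algebraically independent. Take a sum of rotations with velocities $c_1,\dots,c_m$ in disjoint coordinate planes, such that exactly the first $h=\min\{m,n_i\}$ planes have one index in $I_i$. In terms of elementary symmetric functions,
\[
C_k^\bullet=e_k(c_1^2,\dots,c_h^2)\quad(k\le h),\qquad
C_k^\bullet=c_1^2\cdots c_h^2\;e_{k-h}(c_{h+1}^2,\dots,c_m^2)\quad(k>h),
\]
while $\Pf^\bullet=\pm c_1\cdots c_m$. These functions are independent, so (B) applies.

In all cases $\fk$ is a subalgebra of $\mathfrak q$ with its usual action, and $\fv\subset\mathfrak q^*$ is its annihilator. At a point $M\in\fv^0$ the stabilizer $\mathfrak q_M$ meets $\fk$ trivially. This has two consequences. First, $\fv^0$ is transversal to the coadjoint orbits. The non-regular set is invariant, so its intersection with $\fv^0$ has codimension at least three for $\mathfrak q=\so(n)$, and at least two for a contraction. Second, at a regular point of $\fv^0$ the differentials of the invariants span $\mathfrak q_M$, so they remain independent on $\fv$.

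We have thus excluded a one-parameter algebraic family of sets of codimension at least three, and finitely many sets of codimension at least two.
\end{proof}

Let $U$ be the complement of the closure of all the sets excluded in Lemmas \ref{stab} and \ref{point}. Then (b) holds. To prove (a), fix $M\in U$ and consider the linear pencil
\[
\mathcal P(z):\fv\to\so(n)/[M,\fk],\qquad \eta\mapsto M\eta(z-A)-(z-A)\eta M.
\]
For finite $z\ne\alpha_i$ and $\eta=\Gamma\zeta\Gamma$, the right-hand side equals $\Gamma^{-1}[M_z,\zeta]\Gamma^{-1}$. Also, $\Gamma^{-1}[M_z,\fk]\Gamma^{-1}=[M,\fk]$. So $\eta\in\ker\mathcal P(z)$ if and only if $\zeta$ is the projection to $\fv$ of an element commuting with $M_z$. Consequently, the kernel has dimension $m$ and contains the vectors $\nabla_\fv Q_k(z)$.

By Lemma \ref{point}, these vectors define a subbundle $\bigoplus_k\cO(-d_k)$ of the trivial bundle $\fv\otimes\cO$ over $\mathbb P^1$. It coincides with the kernel sheaf of $\mathcal P$. We obtain an exact sequence
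\[
0\to\bigoplus_k\cO(-d_k)\to\fv\otimes\cO\to\mathcal E\to0,
\]
where $\mathcal E$ is a subsheaf of a sum of copies of $\cO(1)$. All summands of $\mathcal E^*$ have degree at least $-1$, so $H^1(\mathcal E^*)=0$. Therefore the map $\fv^*\to\bigoplus_kH^0(\cO(d_k))$ is surjective. This is statement (a). (The last step is Kronecker's lemma on minimal bases of a matrix pencil.)

\subsection{Singular case}

Now $m=n-n_r$ and $n_r\ge m+2$. Write $M=(X,M')$, where $X$ is the $m\times n_r$ block with the columns in $I_r$, and $M'\in\fv'$ is the remaining $m\times m$ block. Let $\tilde\fv$ be the space obtained by replacing $n_r$ with $m+1$. It belongs to the regular case, and we denote its open set by $\tilde U$.

Since $\dim\cO=2m(n_r-1)$, we have $N=\dim\fv'+m$. Thus $N$, $m$ and $d$ are the same for $\fv$ and $\tilde\fv$, and $N=m+d$.

The $Q_k$ are $O(n_r)$-invariant, so they are polynomials in
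\[
\rho(M)=(XX^T,M')\in\mathrm{Sym}(m)\times\fv'.
\]
These polynomials are the same for $\fv$ and $\tilde\fv$, because zero columns of $X$ do not affect $R_k$.

On both spaces the set $\rank X=m$ has a complement of codimension at least two, and $\rho$ is a submersion on this set. Its image contains all pairs in which the symmetric matrix has corank at most one. Hence $\bar U=\rho(\tilde U\cap\{\rank X=m\})$ is open, and its complement has codimension at least two. The same is then true for $U=\rho^{-1}(\bar U)\cap\{\rank X=m\}\subset\fv$.

Statement (a) passes from $\tilde U$ to $\bar U$, and from $\bar U$ to $U$. By Witt's theorem, two matrices $X$ of rank $m$ with the same $XX^T$ differ by an element of $O(n_r)$. This gives (b) and completes the proof of Proposition \ref{U}.

\begin{proof}[Proof of Theorem \ref{prva}]
The $N$ polynomials \eqref{gen} generate $\cM$, and by (a) their differentials are independent on $U$. By (C), $\cM$ is algebraically closed in $\C[\fv]$.

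A $K$-invariant rational function $f$ that commutes with $\cM$ is algebraic over $\cM$, since the bound $N$ is already attained. If $f$ is a polynomial, then $f\in\cM$. In general, $hf$ is integral over $\cM$ for some nonzero $h\in\cM$. Then $hf$ is a polynomial, and so $hf\in\cM$.
\end{proof}

The same argument shows that the fraction field of $\cM$ is algebraically closed in $\C(\fv)$. Hence the generic common level sets of \eqref{gen} in $\fv^\C$ are irreducible.

\begin{exm}
The collection $n_1=n_2=n_3=3$ does not satisfy the assumption of \cite{DGJ2}. Here $m=4$ and $(d_1,d_2,d_3,d_4)=(1,2,3,1)$, so $\cM$ is freely generated by
\[
p^1_0,\ p^1_1,\quad p^2_0,\ p^2_1,\ p^2_2,\quad p^3_0,\ p^3_1,\ p^3_2,\ p^3_3,\quad p^4_0,\ p^4_1.
\]
By Theorem \ref{druga}, the Killing tensors of a non-normal Manakov metric on $SO(9)/SO(3)^3$ form a free algebra. It has $36$ linear generators and seven more, of degrees $2,4,4,6,6,6,8$.
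\end{exm}

\section{Integrals of the geodesic flow}

Let $r\ge3$, and let $\cI$ be the complexified algebra of polynomial integrals of a non-normal Manakov metric. The Killing tensors of a given degree form a finite-dimensional $G$-module. So the elements of $\cI$ are regular functions on the complexification of $G\times_K\fv$. The main step is the following.

\begin{prop}\label{comm}
Every $F\in\cI$ commutes with $\cM$.
\end{prop}

In its proof $q=(q_1,\dots,q_N)$ denotes the coefficients of $Q_1,\dots,Q_m$, where we again have $Q_m=(\Pf M)^2$ if $n=2m$. Then $\det L=P_{q(M)}(z,t)$, where
\begin{equation}\label{curve}
P_q(z,t)=\det(z-A)+\sum_{k=1}^mt^{2k}\chi_k(z)Q_k(z),\qquad \chi_k=\prod_i(z-\alpha_i)^{\max\{n_i-k,0\}}.
\end{equation}
The polynomial $P_q$ is an affine function of $q\in\C^N$.

\subsection{Stationary rotations}

Set aside $n-2m$ indices, so that each block keeps at most $m$ indices. Arrange the other $2m$ indices so that the values $a_j$ do not decrease, and pair the $s$-th with the $(s+m)$-th. We get $m$ pairs $(i_s,j_s)$ such that
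\begin{equation}\label{inter}
a_{i_s}<a_{j_s},\qquad a_{i_s}\le a_{i_{s'}}\le a_{j_s}\le a_{j_{s'}}\quad(s<s').
\end{equation}
There are two possibilities.
\begin{itemize}
\item[(i)] $n=2m$ or $n_r=n-m$. Then every block occurs in some pair. If $n>2m$, the unpaired indices belong to $I_r$, and every pair meets $I_r$.
\item[(ii)] $n=2m+1$ and $n_r\le m$. Then there is one unpaired index, and it can be chosen arbitrarily.
\end{itemize}

Let $\ft\subset\fv$ be the span of the rotations $E_{i_s}\wedge E_{j_s}$, and let $T\subset G$ be the corresponding torus. We take $M_0=\sum_sc_s^0\,E_{i_s}\wedge E_{j_s}$ with generic real $c_s^0$. It is an equilibrium of \eqref{euler}.

Near the orbit $T\cdot(e,M_0)$, the set $Y=\mu^{-1}(\ft)$ is a symplectic submanifold of dimension $2\dim\fv-\dim\cO=2N$. This is the symplectic cross-section, see \cite{LMTW}. It is preserved by the flows of $G$-invariant functions, and $G\cdot Y$ is open. The torus $T$ acts on $Y$ locally freely. Its momentum map is $c=(c_1,\dots,c_m)$, where $\mu=\sum_s c_sE_{i_s}\wedge E_{j_s}$. By the equivariant Darboux theorem, a finite cover of a neighbourhood of the orbit has canonical coordinates
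\[
(\theta,c,w)\in T\times\R^m\times W,\qquad W\cong\fv/(\ft+[\fk,M_0]),\qquad\dim W=2d.
\]

We expand functions on $Y$ in Fourier series in $\theta$ and in Taylor series in $c-c^0$ and $w$. For $F\in\cI$ the Fourier series is finite. We assign degree $1$ to $w$ and degree $2$ to $c-c^0$. The $q_a$ do not depend on $\theta$. They have no terms of degree $1$, because they and $M_0$ are invariant under the change of sign of any one of the planes $(i_s,j_s)$.

The matrix $L_0=z-A+tM_0$ is block diagonal. The curve $\det L_0=0$ consists of the conics
\[
\pi_s(z)+t^2(c_s^0)^2=0,\qquad \pi_s(z)=(z-a_{i_s})(z-a_{j_s}),
\]
and of the lines $z=a_j$, where $j$ is unpaired. By a \emph{node} we mean a point $\tau=(z,t)$ with $t\ne0$ that lies on two components. From each pair $(z,\pm t)$ we keep one point.

Two conics have $2-\epsilon$ nodes, where $\epsilon$ is the number of common roots of $\pi_s$ and $\pi_{s'}$. At these nodes $z\ne\alpha_i$ for all $i$. A conic and a line have one node if $\pi_s(a_j)\ne0$, and none otherwise. Nodes on lines therefore occur only in case (ii). For generic $c^0$, exactly two components pass through each node, they meet transversally, and $L_0$ has corank two there.

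Let $\ell_s(z)$ be the affine function whose graph passes through the two points $(\alpha_i,\beta_i)$ of the $s$-th pair, and let $\kappa_s>0$ be its slope. For a line, let $\ell$ be the constant $\beta_i$ of its block. Consider a node $\tau$ of the components $s$ and $s'$, one of which may be a line. Let $u_s$ and $u_s^*$ be a column and a row spanning the right and left kernels of the $s$-th block of $L_0(\tau)$. Put
\[
x_\tau(\delta M)=u_s^*\,\delta M\,u_{s'},\qquad y_\tau(\delta M)=u_{s'}^*\,\delta M\,u_s,\qquad
\omega_\tau=\frac{\ell_s(z)-\ell_{s'}(z)}{t}.
\]
These linear forms vanish on $\ft$. They also vanish on $[\fk,M_0]=[\fk,L_0]$. So they are defined on $W$.

\begin{lem}\label{nodes}
There are exactly $d$ nodes, and the forms $x_\tau,y_\tau$ are a basis of $W^*\otimes\C$. The linearization of \eqref{euler} gives $\dot x_\tau=\omega_\tau x_\tau$ and $\dot y_\tau=-\omega_\tau y_\tau$. The parts of degree $2$ of the $q_a$ span the same space as the functions $c_s-c_s^0$ and $x_\tau y_\tau$.
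\end{lem}

\begin{proof}
The equations \eqref{euler} have the Lax form $\dot L=[L,\Omega-B/t]$. At $M_0$, the matrix $\Omega-B/t$ acts on $u_s$ and on $u_s^*$ as multiplication by $-\ell_s(z)/t$. Linearizing, we obtain the formulas for $\dot x_\tau$ and $\dot y_\tau$. They hold for arbitrary $\beta_1,\dots,\beta_r$.

Split $W$ according to the off-diagonal blocks $(s,s')$. For two conics, this block of $\so(n)$ has dimension $4$ and meets $\fk$ in dimension $\epsilon$. Since $[\,\cdot\,,M_0]$ is invertible on it, the block contributes $4-2\epsilon$ to $\dim W$. In the same way, a conic and a line contribute twice the number of their nodes. Hence there are $d$ nodes.

The forms $x_\tau,y_\tau$ are nonzero, because $u_s$ and $u_s^*$ have no zero components in their block. They do not depend on $B$. For a suitable $B$, the eigenvalues $\pm\omega_\tau$ that belong to one block are distinct. So the forms are independent.

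The function $\det L(\tau)$ of $M$ vanishes at $M_0$ together with its differential. Up to a nonzero factor, its quadratic part is the determinant of the $2\times2$ matrix obtained by pairing $\delta M$ with the two kernels. On $W$ this is a nonzero multiple of $x_\tau y_\tau$. The parts of degree $2$ of $C_1,\dots,C_m$ are independent linear forms in $c-c^0$. These $d+m=N$ functions are affine in $q$, which proves the last claim.
\end{proof}

The products $x_\tau y_\tau$ commute, being the lowest terms of commuting functions. It follows that, after rescaling, $x_\tau,y_\tau$ are canonical coordinates.

By Lemma \ref{nodes}, some linear combination of the $q_a$ has rationally independent frequencies on $W$. Bring it to the formal Birkhoff normal form by a canonical transformation generated by a series in $c-c^0$ and $w$. Every $\theta$-independent series that commutes with it is then a series in the actions
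\[
J=(J_s,J_\tau),\qquad J_s=\mathrm{const}\cdot(c_s-c^0_s),\qquad J_\tau=\mathrm{const}\cdot x_\tau y_\tau.
\]
In particular, this holds for the $q_a$. By Lemma \ref{nodes},
\begin{equation}\label{formal}
\C[[\,q-q(M_0)\,]]=\C[[J]].
\end{equation}
We choose the constants so that every series splits into components $F=\sum_\nu F_\nu$, where $\nu\in\mathbb Z^N$ and $\{F_\nu,J_j\}=\nu_jF_\nu$.

For $q$ close to $q(M_0)$, the polynomial $P_q$ has a unique critical point close to $\tau$. Let $\delta_\tau(q)$ be the corresponding critical value.

\begin{lem}\label{branch}
In the ring \eqref{formal}, $\delta_\tau$ equals $J_\tau$ times a unit.
\end{lem}

\begin{proof}
At $q(M_0)$ the differential of $\delta_\tau$ equals that of $P_q(\tau)$. So the linear part of $\delta_\tau$ is a nonzero multiple of $J_\tau$.

In the complexified space $(c,w)$, consider the germ $\Sigma$ of the points at which $L(z,t)$ has corank two for some $(z,t)$ close to $\tau$. This condition is the vanishing of a $2\times2$ Schur complement. It gives four equations with two extra unknowns, and $(z,t)$ is uniquely determined. Hence $\Sigma$ has codimension at most two.

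The adjugate of a matrix of corank two is zero, so $\delta_\tau\circ q$ and its differential vanish on $\Sigma$. In the normal coordinates, $\partial\delta_\tau/\partial x_\tau$ and $\partial\delta_\tau/\partial y_\tau$ are $y_\tau$ and $x_\tau$ times units. Thus the ideal of $\Sigma$ contains the prime ideal $(x_\tau,y_\tau)$ of height two, and so coincides with it. Therefore $\delta_\tau\in(x_\tau,y_\tau)$, which means that $J_\tau$ divides $\delta_\tau$.
\end{proof}

\subsection{Resonances}

Let $\Lambda\subset\mathbb Z^N$ be the set of all $\nu$ such that $F_\nu\ne0$ for some $F\in\cI$. The equation $\{F,H\}=0$ gives $\sum_j\nu_j\,\partial H/\partial J_j=0$ for $\nu\in\Lambda$. With a suitable choice of the signs of the $J_j$, its constant term is
\begin{equation}\label{res}
\sqrt{-1}\,\sum_s\nu_s\kappa_sc_s+\sum_\tau\nu_\tau\omega_\tau(c)=0\qquad\text{at }c=c^0.
\end{equation}
There are countably many equations of this form. We choose $c^0$ so that each one that holds at $c^0$ holds identically for real $c$ close to $c^0$.

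Call a node $\tau$ \emph{non-resonant} if $\nu_\tau=0$ for all $\nu\in\Lambda$. It suffices to find one pairing whose nodes are all non-resonant. Indeed, \eqref{res} then gives $\Lambda\subset\{0\}$, so $\{F,q_a\}$ vanishes on $Y$ near the orbit for all $F\in\cI$. Since $\cI$ is $G$-stable and consists of analytic functions, Proposition \ref{comm} follows.

For $n=3$, leave unpaired the index with the middle value of $a_j$. At the only node $t$ is real, and $\omega_\tau$ is real and nonzero. The real part of \eqref{res} gives $\nu_\tau=0$. From now on $n\ge4$, and hence $m\ge2$.

\begin{lem}\label{one}
For some pairing, a node of two conics is non-resonant.
\end{lem}

\begin{proof}
Choose a pairing in which the points $(\alpha_i,\beta_i)$ of the paired indices are not collinear. This is automatic in case (i). It is possible in case (ii) because $n>3$. Then $\ell=\ell_s-\ell_{s'}\ne0$ for some $s<s'$.

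Apply $\partial^2/\partial c_s\partial c_{s'}$ to the identity \eqref{res}. Only the nodes of the conics $s$ and $s'$ contribute. So the sum $\sum\nu_\tau\omega_\tau$ over these nodes has zero mixed derivative. It is homogeneous of degree one in $(c_s,c_{s'})$, and hence it is linear.

None of these $\omega_\tau$ is linear. Indeed, at a node $c_st=\pm\sqrt{-\pi_s(z)}$ and $c_{s'}t=\pm\sqrt{-\pi_{s'}(z)}$, and $z$ varies with $c_s/c_{s'}$. If $\omega_\tau$ were linear, $\ell(z)$ would be a linear combination of $\sqrt{\pi_s}$ and $\sqrt{\pi_{s'}}$. But $1,\sqrt{\pi_s},\sqrt{\pi_{s'}}$ are linearly independent over $\C(z)$.

If $\pi_s$ and $\pi_{s'}$ have a common root, there is one node, and it is non-resonant. Otherwise their roots strictly interlace, by \eqref{inter}. The equation $c_{s'}^2\pi_s=c_s^2\pi_{s'}$ then has exactly one root in the interval where both polynomials are negative. At its other root both are positive. So one frequency is real and the other is imaginary. Taking real parts, we see that the node with the real frequency is non-resonant.
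\end{proof}

To compare different nodes we need two global objects. The first is a module of vector fields on $\C^N$. For $F\in\cI$ put
\[
v_F=\sum_a\{F,q_a\}\,\frac{\partial}{\partial q_a}.
\]
Let $\mathcal S$ be the span of all $v_F$ over the field of rational functions on the complexified phase space.

By the Jacobi identity, $\{F,q_b\}\in\cI$ and $\{v_F,q_b\}=v_{\{F,q_b\}}$. Therefore the ratios of the Pl\"ucker coordinates of $\mathcal S$ commute with all $q_b$. They are $G$-invariant, because $\cI$ is $G$-stable. They are also invariant under conjugation by $\diag(-1,1,\dots,1)$, which preserves $H$ and $q$ and changes the sign of the Pfaffian. By Theorem \ref{prva}, they are rational functions of $q$.

Thus $\mathcal S$ is the common kernel of finitely many polynomial $1$-forms $\eta$ on $\C^N$. Let $\Theta$ be the $\C[q]$-module of the polynomial vector fields annihilated by these forms. It does not depend on the pairing.

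\begin{lem}\label{theta}
For every pairing, the completion of $\Theta$ at $q(M_0)$ is generated over $\C[[J]]$ by the constant fields $\partial_\nu=\sum_j\nu_j\,\partial/\partial J_j$, $\nu\in\Lambda$.
\end{lem}

\begin{proof}
On $Y$ we have $v_F=\sum_\nu F_\nu\partial_\nu$. The equation $\eta(v_F)=0$ splits into the components $\eta(\partial_\nu)F_\nu=0$. Hence every $\eta$ annihilates all $\partial_\nu$, $\nu\in\Lambda$.

On the other hand, a nonzero minor formed from the $v_F$ has a $G$-translate with a nonzero expansion on $Y$. So $\dim\mathcal S$ is at most the dimension of the span of $\Lambda$. It follows that the kernel of the forms $\eta$ over $\C[[J]]$ is generated by the $\partial_\nu$. By flatness, this kernel is the completion of $\Theta$.
\end{proof}

The second object is the discriminant. Let $V$ be the open set of the points $(z,t)$, $t\ne0$, at which the polynomials $t^{2k}\chi_k(z)z^l$, $k\le m$, $l\le d_k$, span all $1$-jets. It contains the following points with $t\ne0$.
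\begin{itemize}
\item All points with $z\notin\{\alpha_1,\dots,\alpha_r\}$. Here $d_1=r-2\ge1$, and we use $t^2\chi_1$, $t^2z\chi_1$, $t^4\chi_2$.
\item In case (ii), all points with $z=\alpha_1$. Here $\chi_m=1$ and $d_m=1$. Also $n_1\le m-1$, since $3n_1\le2m+1$ and $m\ge2$. Thus $\chi_{m-1}(\alpha_1)\ne0$, and we use $t^{2m}$, $t^{2m}z$, $t^{2m-2}\chi_{m-1}$.
\end{itemize}
Consider the pairs $(q,\tau)$ such that $\tau\in V$ is a singular point of the curve $P_q=0$. By \eqref{curve}, they form an affine bundle over $V$. This bundle is irreducible and has dimension $N-1$. The closure $\Delta\subset\C^N$ of its projection contains the germ $\delta_\tau=0$ for every node $\tau\in V$. So $\Delta$ is an irreducible hypersurface. Let $\delta$ be its irreducible equation.

\begin{lem}\label{transfer}
For any pairing, a node $\tau\in V$ is non-resonant if and only if $\Theta\,\delta\subset(\delta)$.
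\end{lem}

\begin{proof}
By Lemma \ref{branch}, $\delta=J_\tau f$ in $\C[[J]]$. Since $\delta$ is reduced, $J_\tau$ does not divide $f$.

Let $\tau$ be non-resonant and $\vartheta\in\Theta$. By Lemma \ref{theta}, $\vartheta J_\tau=0$. So the polynomial $\vartheta\delta$ is divisible by $J_\tau$. It therefore vanishes on the germ $\delta_\tau=0$, which is Zariski dense in $\Delta$. Hence $\vartheta\delta\in(\delta)$.

Conversely, the inclusion $\Theta\,\delta\subset(\delta)$ passes to the completion. For $\nu\in\Lambda$, the series $\partial_\nu\delta=\nu_\tau f+J_\tau\partial_\nu f$ is then divisible by $J_\tau$. Hence $\nu_\tau=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comm}]
Lemmas \ref{one} and \ref{transfer} give $\Theta\,\delta\subset(\delta)$. Now take any pairing in case (i), and a pairing with the unpaired index in $I_1$ in case (ii). All its nodes belong to $V$. By Lemma \ref{transfer} they are all non-resonant, as required.
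\end{proof}

\subsection{Proof of Theorem \ref{druga}}

We complexify all spaces and groups. The variety $\cD$ is irreducible and normal, being the quotient of the space of $n\times2m$ matrices by $Sp(2m)$. Let $p:\fv\to\C^N$ be the map given by \eqref{gen}. Put $Z=\cD\times\C^d$ and consider the maps
\[
G\times\fv\xrightarrow{\ \Phi\ }Z\xrightarrow{\ \psi\ }\C^N,\qquad
\Phi(g,M)=\big(\Ad_gM,\ (p^k_l(M))_{l\ge1}\big).
\]
Here $\psi$ evaluates the $m$ invariants from the list \eqref{gen} on the first factor and is the identity on the second. Thus $\psi(\Phi(g,M))=p(M)$.

The generic fibre of $\psi$ is a single semisimple $G$-orbit. Every fibre is the closure of one orbit, of the form described in Proposition \ref{U}(b). In the regular case this is Kostant's theorem \cite{Ko}.

In the singular case, let $y\in\cD$ have $2k$ nonzero eigenvalues, counted with multiplicity. On the generalized kernel of $y$ there are at least $n-2m$ Jordan blocks. Their partition is therefore dominated by $(2m-2k+1,1^{n-2m-1})$. The claim follows from the closure order of nilpotent orbits \cite[Theorem 6.2.5]{CM}, together with Kostant's theorem for the nonzero eigenvalues.

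The dimension of a fibre can only go up under specialization, and that of an orbit can only go down. So all fibres of $\psi$ are irreducible of dimension $\dim\cO$. In particular, $\Phi$ is dominant and $\dim Z=\dim\cO+N=2\dim\fv-N$.

Let $F\in\cI$. On $G\times_K\fv$ the generic fibres of $\Phi$ have dimension $N$. The Hamiltonian fields of \eqref{gen} are independent and tangent to them. By Proposition \ref{comm}, $F$ is locally constant on these fibres.

A generic fibre $\Phi^{-1}(y,b)\subset G\times\fv$ is a principal bundle over a generic level set of $p$. Its structure group is the centralizer of the semisimple element $y$, which is connected. The level set is irreducible by Section 2, so the fibre is irreducible. Hence $F=f\circ\Phi$ for a rational function $f$ on $Z$.

Suppose that $f$ is not regular. Since $Z$ is normal, $f$ has a pole along a prime divisor $E$. The $G$-translates of $f$ span a finite-dimensional space, so together they have finitely many polar divisors. As $G$ is connected, $E$ is $G$-stable.

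The map $\psi\vert_E$ is not dominant, because the generic fibre of $\psi$ is one orbit. By a count of dimensions, $\psi(E)$ is dense in an irreducible hypersurface $\{h=0\}$, and $E$ contains the whole fibre of $\psi$ over a generic point of this hypersurface.

The polynomial $h\circ p$ is not constant, and $\fv\setminus U$ has codimension at least two. So $h\circ p$ has zeros in $U$. Since $p\vert_U$ is open, $p(U)$ contains a dense open subset of $\{h=0\}$. By Proposition \ref{U}(b), the image of $\Phi$ then contains a dense subset of $E$. At a generic point of $E$ the function $1/f$ is regular and equal to zero. This contradicts the regularity of $F$ at a preimage of that point.

Thus $f\in\C[Z]$. Conversely, the pull-back of every element of $\C[Z]$ is an integral, and $\Phi^*$ is injective. Therefore $\cI\cong\C[\cD]\otimes\C[\C^d]$. Taking real parts gives the theorem. In the regular case $\cD=\so(n)$, and the algebra is free. \qed

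\begin{thebibliography}{99}

\bibitem{BJ} A. V. Bolsinov, B. Jovanovi\'c, Complete involutive algebras of functions on cotangent bundles of homogeneous spaces, Math. Z. 246 (2004), 213--236.

\bibitem{BO} A. V. Bolsinov, A. A. Oshemkov, Bi-Hamiltonian structures and singularities of integrable systems, Regul. Chaotic Dyn. 14 (2009), 431--454.

\bibitem{CM} D. H. Collingwood, W. M. McGovern, Nilpotent Orbits in Semisimple Lie Algebras, Van Nostrand Reinhold, 1993.

\bibitem{DGJ1} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, Singular Manakov flows and geodesic flows on homogeneous spaces of $SO(n)$, Transform. Groups 14 (2009), 513--530.

\bibitem{DGJ2} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, On the completeness of the Manakov integrals, arXiv:1504.07221.

\bibitem{HS} Hidden symmetries of Lie groups, arXiv:2612.28311.

\bibitem{Iz} A. Izosimov, Stability of relative equilibria of multidimensional rigid body, arXiv:1203.3985; Algebraic geometry and stability for integrable systems, arXiv:1309.7659.

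\bibitem{KT} Killing tensors and moment-image normalization for classical and exceptional symmetric spaces, arXiv:2612.11397.

\bibitem{Ko} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman, C. Woodward, Non-abelian convexity by symplectic cuts, Topology 37 (1998), 245--259.

\bibitem{Ma} S. V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, Funct. Anal. Appl. 10 (1976), 328--329.

\bibitem{MF} A. S. Mishchenko, A. T. Fomenko, Euler equations on finite-dimensional Lie groups, Math. USSR-Izv. 12 (1978), 371--389.

\bibitem{My} I. V. Mykytyuk, Integrability of geodesic flows for metrics on suborbits of the adjoint orbits of compact groups, Transform. Groups 21 (2016), 531--553.

\bibitem{NN} A. K. Nguyen, Y. Nikolayevsky, Quadratic Killing tensors on some symmetric spaces of higher rank, arXiv:2607.25075.

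\bibitem{Pa} D. I. Panyushev, On the coadjoint representation of $\mathbb Z_2$-contractions of reductive Lie algebras, Adv. Math. 213 (2007), 380--404.

\bibitem{PPY} D. Panyushev, A. Premet, O. Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, J. Algebra 313 (2007), 343--391.

\bibitem{PY} D. I. Panyushev, O. S. Yakimova, The argument shift method and maximal commutative subalgebras of Poisson algebras, Math. Res. Lett. 15 (2008), 239--249.

\bibitem{Ry} L. G. Rybnikov, Centralizers of certain quadratic elements in Poisson--Lie algebras and argument shift method, arXiv:math/0608586.

\end{thebibliography}

\end{document}
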